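\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reid}{\mathbf{\Omega}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\writhe}{wr}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\title[Intermediate links and winding numbers]{Intermediate links and three winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

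\begin{document}

\begin{abstract}
Let $D_r$ be the diagram, under the complex stereographic projection, of the link cut out by a smooth curve $\cC\subset\Cc^2$ on the boundary of a ball $B_r$. We give a short proof of the formula $\chi(\cC\cap B_r)=\rot(D_r)-\writhe(D_r)$ of Bodin and Borodzik. The velocity of the diagram is a product of two explicit functions: one winds $\chi(\cC\cap B_r)$ times around zero and the other $\writhe(D_r)$ times. As a consequence, the writhe counts the points of $\cC\cap B_r$ whose tangent line contains the pole of the projection.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cC=\{f=0\}\subset\Cc^2$ be a smooth curve, where $f$ is a reduced polynomial. Denote by $B_r$ the closed ball of radius $r$ about the origin and suppose that its boundary $S_r$ meets $\cC$ transversally. Then $\cC_r=\cC\cap B_r$ is a compact oriented surface. Its oriented boundary $L_r\subset S_r$ is known as an \emph{intermediate link} of $\cC$, or a \emph{$\Cc$-link}.

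By the work of Rudolph \cite{Ru1} and of Boileau and Orevkov \cite{BO}, the $\Cc$-links are, up to isotopy, the closures of \emph{quasipositive} braids, that is, of products of conjugates of the standard generators. Looking for an effective way to find such a braid, Bodin and Borodzik \cite{BB} drew $L_r$ by means of the \emph{complex stereographic projection}
\[
\Psi_r\colon S_r\setminus\{(0,-r)\}\to\Cc\times\Rr,\qquad
\Psi_r(x,y)=\left(\frac{x}{r+y},\ \frac{r\Im y}{|r+y|^2}\right).
\]
We regard $\Cc$ as horizontal and $\Rr$ as vertical. When the \emph{pole} $(0,-r)$ is not on $\cC$, we write $D_r$ for the link $\Psi_r(L_r)$ seen from above. As usual, $D_r$ is a \emph{diagram} if it is immersed and its only multiple points are transverse double points. Its \emph{writhe} $\writhe(D_r)$ is then the sum of the signs of the crossings, and its \emph{rotation number} $\rot(D_r)$ is the total number of counterclockwise turns of its tangent vector. The purpose of this note is to give a simple proof of the following result.

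\begin{theorem}[{\cite[Theorem 1.4]{BB}}]\label{main}
Whenever $D_r$ is a diagram, we have
\[\chi(\cC\cap B_r)=\rot(D_r)-\writhe(D_r).\]
\end{theorem}

The proof in \cite{BB} is Morse-theoretic. The curve is made generic, the radius runs from $0$ to infinity, the handle attachments and Reidemeister moves met on the way are analysed in local coordinates, and a further perturbation controls the link at infinity.

We keep both the curve and the radius fixed. There are holomorphic coordinates $(w,z)$ in which $\Psi_r$ simply forgets $\Im z$. Let $g(w,z)=0$ be the equation of $\cC$ in these coordinates. The velocity of $L_r$ has the form $\lambda\cdot(g_z,-g_w)$ for a complex function $\lambda$, so the velocity of $D_r$ is
\[\dot w=\lambda\cdot g_z.\]
The winding number of $\dot w$ is $\rot(D_r)$, by definition. That of $\lambda$ is $\chi(\cC_r)$, by the Gauss--Bonnet formula. That of $g_z$ is $\writhe(D_r)$, because $\eps g_z$ approximates $g$ on the vertical translate of the link by $\eps$. This is the whole argument. It uses nothing beyond the Gauss--Bonnet formula for a flat surface and the basic properties of the linking number.

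\begin{remark}\
\begin{itemize}
\item The ingredients are classical. The coordinates $(w,z)$ are those of the Siegel model of the ball; see for instance \cite[Section 2.2]{Sch}. The use of the argument of a defining function on a link complement is familiar from Milnor's book \cite{Mi}. For curves in a bidisk bounded by closed braids, the counterpart of Theorem~\ref{main} is Rudolph's count of sheets and branch points \cite{Ru1,Ru2}.
\item The closest result prior to \cite{BB} is Bennequin's formula $sl(L_r)=-\chi(\cC_r)$ for the self-linking number \cite[Proposition 4]{Ben}; see \cite{HH} for a version for immersed symplectic discs. Theorem~\ref{main} can be reduced to it by some contact geometry (Section~\ref{sec:sl}), but the work is then done by the quoted formula. Our proof needs neither that formula nor the contact structure.
\end{itemize}
\end{remark}

The note is organized as follows. Section~\ref{sec:stereo} introduces the coordinates and recalls two facts on linking numbers. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and the proof does not depend on anything that comes later. Section~\ref{sec:changes} derives restrictions on the changes of $D_r$ as $r$ grows, and shows that one restriction stated in \cite[Theorem 1.3]{BB} is too strong. Section~\ref{sec:braids} recalls how Theorem~\ref{main} leads to quasipositive braids.

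\section{The projection and linking numbers}\label{sec:stereo}

\subsection{Siegel coordinates}

Put
\[
w=X+\ii Y=\frac{x}{r+y},\qquad z=Z+\ii U=\frac{\ii r}{r+y}.
\]
This is a biholomorphism from $\{y\neq-r\}$ onto $\{z\neq0\}$, with inverse $x=\ii rw/z$, $y=\ii r/z-r$. The line $\{y=-r\}$ touches $B_r$ only at the pole, so the new coordinates are valid on the rest of the ball. We have
\[
Z=\frac{r\Im y}{|r+y|^2},\qquad
2U-1-|w|^2=\frac{r^2-|x|^2-|y|^2}{|r+y|^2}.
\]
Thus the sphere without its pole is the paraboloid $2U=1+|w|^2$, the ball lies on the side of larger $U$, and $\Psi_r=(w,Z)$. Two properties can now be read off.
\begin{itemize}
\item The map $\Psi_r$ is a diffeomorphism and it preserves orientation. Indeed, $-\partial_U$ points out of the ball and $(-\partial_U,\partial_X,\partial_Y,\partial_Z)$ is a positive basis of $\Cc^2$.
\item For real $\eps$ the translation $(w,z)\mapsto(w,z+\eps)$ preserves the paraboloid, and $\Psi_r$ turns it into the vertical translation by $\eps$.
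\end{itemize}
We denote by $L_r^\eps\subset S_r$ the image of $L_r$ under this translation.

\subsection{Review of linking numbers}

If $h\colon K\to\Cc\setminus\{0\}$ is a continuous function on an oriented link, let $\deg_K h$ be its winding number around $0$, summed over the components of $K$. Both parts of the next lemma are standard.

\begin{lemma}\label{lem:lk}\
\begin{itemize}
\item[(a)] For any oriented link $K\subset S_r\setminus L_r$ we have $\deg_K f=\lk(K,L_r)$.
\item[(b)] If $D_r$ is a diagram, then $\lk(L_r^\eps,L_r)=\writhe(D_r)$ for all small $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both sides are homomorphisms on $H_1(S_r\setminus L_r)$, so it is enough to check that $f$ winds once along a small positive meridian. Let $(T,e_1,e_2)$ be a positive frame of $S_r$ at a point of $L_r$, with $T$ positively tangent to $L_r$. The vector $-\ii T$ points out of $\cC_r$, hence out of $B_r$. So $(-\ii T,T,e_1,e_2)$ is a positive basis of $\Cc^2$, and its first two vectors form a positive basis of $\ker\dd f$. As $\dd f$ is complex linear, it maps $(e_1,e_2)$ to a positive basis of $\Cc$, as required.

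(b) Let $n$ be a horizontal unit normal field of the diagram. None of the vectors $\cos\theta\,\partial_Z+\sin\theta\,n$ is tangent to $\Psi_r(L_r)$, so we may push the link along $n$ instead of $\partial_Z$. The resulting parallel copy passes under the link exactly once near each crossing of $D_r$, with the sign of that crossing, and nowhere else.
\end{proof}

\section{The Euler characteristic formula}\label{sec:euler}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $g(w,z)=f(\ii rw/z,\ii r/z-r)$ be the function $f$ written in the new coordinates. The holomorphic vector field $V=(g_z,-g_w)$ is tangent to $\cC_r$, and it has no zeros there because $\cC$ is smooth and $f$ is reduced. Hence the velocity of a positive regular parametrization of $L_r$ is $(\dot w,\dot z)=\lambda V$ for some $\lambda\colon L_r\to\Cc\setminus\{0\}$. In particular $\dot w=\lambda g_z$. Now $\dot w$ is the velocity of the immersed curve $D_r$. Therefore $g_z$ does not vanish on $L_r$, and
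\begin{equation}\label{eq:sum}
\rot(D_r)=\deg_{L_r}\dot w=\deg_{L_r}\lambda+\deg_{L_r}g_z .
\end{equation}

\smallskip
\textbf{Step 1.} \emph{The winding number of $\lambda$.}

Near each point of $\cC_r$ the curve has a holomorphic coordinate $t$, unique up to an additive constant, in which $V=\partial/\partial t$. So $|\dd t|^2$ is a well-defined flat metric on $\cC_r$. In these coordinates the boundary has velocity $\dot t=\lambda$, so its total geodesic curvature is $\int_{L_r}\dd\arg\lambda=2\pi\deg_{L_r}\lambda$. By the Gauss--Bonnet formula,
\begin{equation}\label{eq:chi}
\deg_{L_r}\lambda=\chi(\cC_r).
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The winding number of $g_z$.}

Since $g$ vanishes on $L_r$, the quotient $g(w,z+\eps)/\eps$ tends uniformly on $L_r$ to the nowhere vanishing function $g_z$ as $\eps\to0$. For small $\eps>0$ the two functions thus have the same winding number, and Lemma~\ref{lem:lk} gives
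\begin{equation}\label{eq:wr}
\deg_{L_r}g_z=\deg_{L_r^\eps}g=\lk(L_r^\eps,L_r)=\writhe(D_r).
\end{equation}

Substituting \eqref{eq:chi} and \eqref{eq:wr} into \eqref{eq:sum} proves the theorem.\qed

\begin{remark}
The proof applies verbatim to any function $f$ that is holomorphic near $B_r$ and satisfies $\dd f\neq0$ on its zero set.
\end{remark}

\subsection{The writhe and tangent lines}

Step 2 gives the writhe a geometric meaning.

\begin{corollary}\label{cor:polar}
If $D_r$ is a diagram, then $\writhe(D_r)$ is the number of zeros of $xf_x+(r+y)f_y$ on $\cC_r$, counted with multiplicities. These zeros are the points of $\cC_r$ whose tangent line passes through the pole.
\end{corollary}

\begin{proof}
By the chain rule $-zg_z=xf_x+(r+y)f_y$, and $z$ has no zeros on $\cC_r$. By the argument principle, the left-hand side of \eqref{eq:wr} is the number of zeros of $g_z$ on $\cC_r$.
\end{proof}

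\subsection{Comparison with Bennequin's formula}\label{sec:sl}

The link $L_r$ is positively transverse to the standard contact structure of $S_r$, which $\Psi_r$ carries to $\ker(\dd Z+X\dd Y-Y\dd X)$; see \cite[Sections 2.3 and 3.1]{BB}. Vertical projection identifies each of these planes with $\Cc$. The constant section $1$ gives the framing that defines $sl(L_r)$. The section $\ii\dot w$, which turns $\rot(D_r)$ times relative to it, gives the blackboard framing. Hence $sl(L_r)=\writhe(D_r)-\rot(D_r)$, and each of Theorem~\ref{main} and the formula $sl(L_r)=-\chi(\cC_r)$ can be deduced from the other when $D_r$ is a diagram.

The opposite conclusion is drawn in \cite[Section 5.1]{BB} from the example of the small circle $(\eps e^{\ii\theta}-\ii,0)$. That circle, however, is not transverse: the contact form restricts on it to $\eps(\eps-\sin\theta)\,\dd\theta$, which changes sign.

\section{Varying the radius}\label{sec:changes}

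For a generic curve, $D_r$ evolves with $r$ through Reidemeister moves, which keep $\chi(\cC_r)$, and through handle attachments, which keep the crossings; see \cite[Section 4]{BB}. We label a first Reidemeister move $\reid_1$ as in that paper: $\uparrow$ or $\downarrow$ tells whether the loop appears or disappears, $\boxplus$ or $\boxminus$ is the sign of its crossing, and $\oplus$ or $\ominus$ tells whether it runs counterclockwise or clockwise.

\begin{corollary}\label{cor:moves}
As $r$ grows, a $0$--handle raises $\rot(D_r)$ by one and a $1$--handle lowers it by one. Every $\reid_1$ move is of type $\boxplus\oplus$ or $\boxminus\ominus$.
\end{corollary}

\begin{proof}
A $k$--handle changes $\chi(\cC_r)$ by $(-1)^k$ and keeps the writhe, so by Theorem~\ref{main} it changes $\rot(D_r)$ by $(-1)^k$. An $\reid_1$ move keeps $\chi(\cC_r)$, so it changes $\rot(D_r)$ and $\writhe(D_r)$ by the same amount.
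\end{proof}

This recovers \cite[Theorem 1.3]{BB}, except for the further assertion that only $\reid_1^{\uparrow\boxplus\oplus}$ and $\reid_1^{\downarrow\boxminus\ominus}$ occur, and not their inverses. That assertion would make the writhe a non-decreasing function of $r$, which it need not be.

\begin{example}
Let $f=3x^2-4x+1-xy$. The curve $\cC$ is the graph of $y=3x-4+1/x$, so it is smooth and misses all the poles $(0,-r)$. We have
\[
xf_x+(r+y)f_y=2f+(4-r)x-2 .
\]
For $r=2$ this function has exactly one zero on $\cC$, namely $(1,0)$. The zero is simple and lies in the interior of $B_2$. For $r=4$ there is no zero on $\cC$. The number of zeros in the ball is unchanged in both cases if $f$ and $r$ are slightly perturbed. By Corollary~\ref{cor:polar}, for every generic curve close to $\cC$ the diagrams have writhe $1$ for $r$ near $2$ and writhe $0$ for $r$ near $4$.
\end{example}

In Step 3 of \cite[Section 7.4]{BB} the projection is replaced by a local model $t\mapsto t^2$ that does not depend on $r$. This neglects the motion of the branch point, which is of the same order as the motion of the link. In the example the branch point overtakes the sphere and leaves the ball.

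\section{Quasipositive braids}\label{sec:braids}

For completeness we recall the application for which Theorem~\ref{main} was devised. The deduction is that of \cite[Section 6.2]{BB}. A link is \emph{strongly quasipositive} if it is the closure of a product of braids of the form $(\sigma_i\cdots\sigma_{j-1})\sigma_j(\sigma_i\cdots\sigma_{j-1})^{-1}$ with $i\leq j$. Let $\chi_3(L)$ be the largest Euler characteristic of a Seifert surface of $L$. We quote three results.
\begin{itemize}
\item[(1)] If $L_r$ is strongly quasipositive, then $\chi(\cC_r)=\chi_3(L_r)$. Indeed, both numbers equal the slice Euler characteristic of $L_r$, by Kronheimer--Mrowka \cite{KM} and Rudolph \cite{Ru3}.
\item[(2)] A braid with $n$ strands and exponent sum $a$, whose closure $L$ is fibered and strongly quasipositive, is quasipositive if and only if $n-a=\chi_3(L)$. This is due to Etnyre and Van Horn-Morris \cite[Theorem 1.11]{EV}.
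\item[(3)] If all Seifert circles of a diagram run counterclockwise, the Yamada--Vogel algorithm \cite{Yam,Vog} turns it into a counterclockwise closed braid using only planar isotopies and the moves $\reid_2$ and $\reid_3$.
\end{itemize}

\begin{corollary}[{compare \cite[Theorem 1.1]{BB}}]\label{cor:braid}
Let $L_r$ be fibered and strongly quasipositive. Any counterclockwise closed braid obtained from the diagram $D_r$ by moves $\reid_2$, $\reid_3$, and $\reid_1$ of type $\boxplus\oplus$ or $\boxminus\ominus$, is quasipositive. In particular, if no Seifert circle of $D_r$ runs clockwise, the output of the Yamada--Vogel algorithm is quasipositive.
\end{corollary}

\begin{proof}
The listed moves preserve $\rot-\writhe$, and for a counterclockwise closed braid this difference is $n-a$. By Theorem~\ref{main} and (1) we get $n-a=\chi(\cC_r)=\chi_3(L_r)$, so (2) applies. The last statement follows from (3).
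\end{proof}

\begin{remark}
The Murasugi--Przytycki moves used in \cite[Theorem 1.2]{BB} to remove clockwise circles are also composed of the moves listed in Corollary~\ref{cor:braid}, so the braids obtained there are covered too. The criterion for when these moves remove all clockwise circles is a combinatorial statement about arbitrary diagrams, and we do not revisit it.
\end{remark}

\end{document}
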